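\documentclass[reqno]{amsart}
\usepackage{amssymb}

\let\phi=\varphi
\def\C{\mathbb C}
\def\p{\partial}
\def\conj{\overline}

\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Note on the Cheng and Ramadanov conjectures: a proof without uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cheng conjecture is deduced from the Ramadanov conjecture by a direct
argument. The passage from a spherical boundary to constant curvature rests
on the Hartogs--Bochner extension theorem and one integration by parts.
\end{abstract}

\maketitle

Nemirovski and Shafikov~\cite{NS} derived the Cheng conjecture from the
Ramadanov conjecture by combining a computation of Fu and Wong~\cite{FW}
with their uniformization theorem~\cite{NS12}. This note gives a proof
that needs neither uniformization, nor analytic continuation along paths,
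nor the uniqueness of K\"ahler--Einstein metrics.

\smallskip
\noindent
{\bf 1.}
Throughout, $D\Subset\C^n$, $n\ge2$, is a strictly pseudoconvex domain with
$C^\infty$ boundary, and defining functions are smooth up to $\p D$ and
positive in~$D$. Subscripts on a function $u$, $r$ or $\log u$ denote derivatives in
$z_k$ and $\conj z_l$, and repeated indices are summed. Let $K$ be the Bergman
kernel of $D$ on the diagonal, so that $(\log K)_{k\bar l}$ is the
{\it Bergman metric}.

For a positive function $u$, put
$$
g[u]_{k\bar l}:=-(\log u)_{k\bar l},\qquad
J(u):=(-1)^n\det\begin{pmatrix}u&u_{\bar l}\\ u_k&u_{k\bar l}\end{pmatrix}
=u^{n+1}\det g[u].
$$
The model case is $u=1-\|z\|^2$ on the unit ball. Here $J(u)=1$, and the
curvature tensor of $g=g[u]$ is
\begin{equation}\label{ball}
R^k_{ij\bar l}=-\delta^k_i g_{j\bar l}-\delta^k_j g_{i\bar l},
\end{equation}
where $R^k_{ij\bar l}=-\p_{\bar l}\Gamma^k_{ij}$ and
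$\Gamma^k_{ij}=g^{k\bar l}\p_i g_{j\bar l}$. Any K\"ahler metric
satisfying~(\ref{ball}) has constant holomorphic sectional curvature.

\smallskip
\noindent
{\bf 2.}
We use three classical facts about the boundary.

\smallskip
(A) {\it The expansion of the kernel\/} (Fefferman~\cite{Fe1}; the leading
coefficient is due to H\"ormander~\cite{Ho}). For a defining function $\rho$,
\begin{equation}\label{exp}
K=\phi\,\rho^{-(n+1)}+\psi\log\rho,\qquad \phi,\psi\in C^\infty(\conj D),\qquad
\phi=\frac{n!}{\pi^n}J(\rho)>0\ \text{ on }\p D.
\end{equation}

(B) {\it Formal uniqueness\/} (Fefferman~\cite{Fe2}). If two defining functions
$r,r_0$ satisfy $J(r)=J(r_0)=1$ near a boundary point, then $(r-r_0)/r^{n+2}$ is
smooth up to the boundary near that point. This is elementary. One has
$J(ar_0)=a^{n+1}J(r_0)$ on $\p D$, so $r/r_0=1$ there, and one then applies
$$
J(r_0+br_0^{k+1})=1+(k+1)(n+1-k)\,b\,r_0^k+O(r_0^{k+1})
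$$
successively for $k=1,\dots,n$.

\smallskip
(C) {\it Extension of CR functions\/} (see~\cite{Bo,Rn}). A smooth CR function
near $p\in\p D$ extends holomorphically to a one-sided neighbourhood of $p$ in $D$
(Lewy). Since $\p D$ is connected, a smooth CR function on the whole of $\p D$
extends holomorphically to $D$ (Hartogs--Bochner). Both extensions are smooth
up to the boundary and are determined near each boundary point by their
boundary values there.

\smallskip
The boundary is called {\it spherical\/} if each of its points has a
neighbourhood in $\p D$ that is CR diffeomorphic to an open piece of the unit sphere.
The {\it Ramadanov conjecture\/}~\cite{Ra} says that $\p D$ is spherical whenever
$\psi$ vanishes to infinite order on~$\p D$. For $n=2$ this is a theorem,
due to Graham and Burns~\cite{Gr} and to Boutet de Monvel~\cite{BdM}.

\smallskip
\noindent
{\bf 3.}
By Lu's theorem~\cite{Lu}, a bounded domain is biholomorphic to the ball if its
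Bergman metric is complete and has constant holomorphic sectional curvature.
The {\it Cheng conjecture\/}~\cite{Che,FW} says that, for $D$ as above, the
Bergman metric is K\"ahler--Einstein exactly when $D$ is biholomorphic to the ball.

\begin{thm}[Nemirovski--Shafikov]
Let $n\ge2$. If the Ramadanov conjecture is true in\/ $\C^n$, then so is the
Cheng conjecture.
\end{thm}

\begin{cor}
Up to biholomorphism, the ball is the only smoothly bounded strictly pseudoconvex
domain in\/ $\C^2$ with K\"ahler--Einstein Bergman metric.
\end{cor}

\begin{rem}
Fu and Wong~\cite{FW} treated simply connected domains. Huang and Xiao~\cite{HX}
later proved the Cheng conjecture unconditionally, obtaining sphericity for $n\ge3$ from
the invariant theory of~$\phi$. Once $\p D$ is known to be spherical, both~\cite{NS}
and~\cite{HX} construct a second, hyperbolic, metric on $D$. To do so they continue a
CR chart along all paths in $\p D$, and then along all paths in $D$ by a multivalued
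Hartogs theorem (Kerner's theorem in~\cite{NS12}, a Morse-theoretic generalization
of it in~\cite{HX}). The two metrics are then identified by the uniqueness theorem of
Cheng and Yau~\cite{CY}. Steps 2--4 below replace all of this, in either paper.

Step~1 is the argument of Fu and Wong, included for completeness; the function $r$
is used in the same way in~\cite{HX}. The coefficients $\Pi$ in Step~2 are those of
the classical projective connection of a K\"ahler metric. Step~4 is a noncompact
counterpart of the theorem of Kobayashi and Ochiai~\cite{KO} that a compact
K\"ahler--Einstein manifold with a holomorphic projective connection has constant
holomorphic sectional curvature, and the cut-off technique is standard, cf.~\cite{AV}.
The idea of carrying the projective geometry of a spherical boundary into the interior
is present in the work of Chern and Ji~\cite{CJ}; see also~\cite{BR}.
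\end{rem}

\begin{proof}[Proof of the theorem]
The Bergman metric is biholomorphically invariant and is Einstein on the ball,
so only one implication needs proof. Assume that it is Einstein on $D$, and set
$$
r:=\Bigl(\frac{\pi^n}{n!}K\Bigr)^{-1/(n+1)},\qquad g:=g[r].
$$
Thus $g$ is the Bergman metric divided by $n+1$.

\smallskip
{\it Step 1: $r$ is a smooth defining function, $J(r)=1$, and $\p D$ is spherical.}
By~(\ref{exp}), the quotient $r/\rho$ is positive and of class $C^2$ on $\conj D$,
and $J(r)=(r/\rho)^{n+1}J(\rho)=1$ on $\p D$. Since $\det g=J(r)r^{-(n+1)}$, the equation
$\mathrm{Ric}(g)=\lambda g$ means that
$$
\log J(r)-(n+1+\lambda)\log r
$$
is pluriharmonic. By the maximum principle this function cannot tend to $+\infty$
or to $-\infty$ at $\p D$, so $\lambda=-(n+1)$. It then vanishes on $\p D$, and hence
$J(r)\equiv1$. In terms of $K$, this reads $J(K)=cK^{n+2}$ with a constant $c\ne0$.

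Substitute~(\ref{exp}) into the last equation. The left side is a determinant of
size $n+1$ whose entries have degree at most one in $\log\rho$. After multiplying by
a high power $\rho^M$ we therefore get
$$
\sum_{j=0}^{n+2}a_j(\log\rho)^j=0,\qquad a_j\in C^\infty(\conj D),\qquad
a_{n+2}=c\rho^M\psi^{n+2}.
$$
The functions $\rho^k(\log\rho)^j$ have pairwise different orders as $\rho\to0$, so the
Taylor series of every $a_j$ along every normal to $\p D$ is zero. Hence $\psi$
vanishes to infinite order on $\p D$. It follows that $r/\rho\in C^\infty(\conj D)$ and,
by the Ramadanov conjecture, that $\p D$ is spherical.

\smallskip
{\it Step 2: the curvature is a $\conj\p$-derivative.}
Let $u$ be a local defining function with $J(u)=1$ and $g[u]>0$. For each pair $i,j$,
consider the $n+1$ linear equations
\begin{equation}\label{sys}
u_{ij}=\Pi^k_{ij}u_k+\Lambda_{ij}u,\qquad
u_{ij\bar l}=\Pi^k_{ij}u_{k\bar l}+\Lambda_{ij}u_{\bar l}\quad(l=1,\dots,n)
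\end{equation}
in the unknowns $\Pi^1_{ij},\dots,\Pi^n_{ij},\Lambda_{ij}$. The determinant is
$\pm J(u)=\pm1$. So the solution $\Pi[u]=(\Pi^k_{ij})$ is a fixed polynomial in the
derivatives of $u$ of order at most three. In particular, it is smooth up to the boundary.

Equations~(\ref{sys}) give $(u_{ij}/u)_{\bar l}=\Pi^k_{ij}(u_k/u)_{\bar l}$.
As $u_{ij}/u=(\log u)_{ij}+(\log u)_i(\log u)_j$, this says that
$$
\Pi^k_{ij}=\Gamma^k_{ij}+\delta^k_i(\log u)_j+\delta^k_j(\log u)_i,
$$
where $\Gamma$ is the connection of $g[u]$. Consequently,
\begin{equation}\label{curv}
\p_{\bar l}\Pi^k_{ij}=-R^k_{ij\bar l}-\delta^k_i\,g[u]_{j\bar l}-\delta^k_j\,g[u]_{i\bar l}.
\end{equation}
Thus $\Pi[u]$ is holomorphic if and only if $g[u]$ satisfies~(\ref{ball}).

\smallskip
{\it Step 3: there are holomorphic functions $P^k_{ij}$ on $D$ such that}
\begin{equation}\label{decay}
S^k_{ij}:=\Pi[r]^k_{ij}-P^k_{ij}=O(r^{n-1}).
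\end{equation}
Fix $p\in\p D$ and a CR diffeomorphism $f$ from a neighbourhood of $p$ in $\p D$ to a piece of the sphere,
and extend $f$ holomorphically to the side of $D$ by~(C). The differential $f'(p)$ is
complex linear and injective on a real hyperplane, hence invertible. Also, $f$ takes the
pseudoconvex side to the pseudoconvex side. Therefore
$$
r_0:=(1-\|f\|^2)\,|\det f'|^{-2/(n+1)}
$$
is a defining function near $p$. The metric $g[r_0]$ is the pull-back of the model metric
by $f$, so $J(r_0)=1$, and $\Pi[r_0]$ is holomorphic by Step~2. By~(B), the derivatives of
$r-r_0$ of order at most three are $O(r^{n-1})$. Hence
$$
\Pi[r]-\Pi[r_0]=O(r^{n-1})\quad\text{near }p.
$$
Since $n\ge2$ and $p$ is arbitrary, the components of $\Pi[r]$ restrict to CR functions on
$\p D$. Let $P$ be their holomorphic extension to $D$. Near $p$ it has the same
boundary values as $\Pi[r_0]$, so $P=\Pi[r_0]$ there. This proves~(\ref{decay}).

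\smallskip
{\it Step 4: integration by parts.}
Using the coordinates of $\C^n$, regard $S$ as a section of the holomorphic bundle
$TD\otimes T^*D\otimes T^*D$, with the metric induced by $g$. Let
$W:=\conj\p S=\conj\p\,\Pi[r]$; this is the tensor~(\ref{curv}) for $u=r$.
The Bianchi identity and the Einstein condition give
$$
g^{m\bar l}\nabla_m W^k_{ij\bar l}
=-g^{m\bar l}\nabla_m R^k_{ij\bar l}
=-\nabla_i\bigl(g^{m\bar l}R^k_{mj\bar l}\bigr)=0,
$$
that is, $\conj\p^{\,*}W=0$. For a real Lipschitz function $\chi$ with compact support
in $D$ we thus have, in the $L^2$ product of $g$,
$$
0=\bigl(W,\conj\p(\chi^2S)\bigr)=\|\chi W\|^2+2\bigl(\chi W,\conj\p\chi\otimes S\bigr).
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{cacc}
\int_D\chi^2|W|_g^2\,dV_g\le4\int_D|\conj\p\chi|_g^2\,|S|_g^2\,dV_g.
\end{equation}

Strict pseudoconvexity and the formula
$g_{k\bar l}=-r_{k\bar l}/r+r_kr_{\bar l}/r^2$ yield the usual bounds
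$$
C^{-1}r^{-1}I\le(g_{k\bar l})\le Cr^{-2}I,\qquad |\conj\p\log r|_g\le C,
$$
where $C$ denotes various constants. The tensor $S$ has one upper and two lower indices,
so $|S|_g^2\le Cr^{-2}\cdot r\cdot r\sum|S^k_{ij}|^2\le Cr^{2n-2}$ by~(\ref{decay}).
Since $\det g=r^{-(n+1)}$ and $n\ge2$, we obtain
$$
|S|_g^2\,dV_g\le Cr^{n-3}\,dV\le Cr^{-1}\,dV,
$$
where $dV$ is Lebesgue measure. Now take $\chi=\max(0,\,1+t^{-1}\log r)$ with $t\ge1$.
The right side of~(\ref{cacc}) is at most
$$
\frac{C}{t^2}\int_{\{r>e^{-t}\}}\frac{dV}{r}\le\frac{C}{t}.
$$
As $t\to\infty$ we have $\chi\to1$ pointwise, so $W=0$ by Fatou's lemma.

By~(\ref{curv}), the metric $g$ has constant holomorphic sectional curvature. It is complete,
because $-\log r$ is an exhaustion function with bounded gradient. Lu's theorem now shows that
$D$ is biholomorphic to the ball.
\end{proof}

\end{document}
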